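\documentclass[draftclsnofoot,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,dsfont,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NI}{\mathcal{N}_I}
\newcommand{\MSD}{\mathrm{MSD}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\wt}{\tilde{\boldsymbol{w}}}

\begin{document}
\title{A Short Derivation of the Performance of Adaptive Networks with
Informed and Uninformed Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an adaptive network, informed agents learn from data, while uninformed
agents only average the estimates of their neighbors. Tu and Sayed derived
approximate expressions for the convergence rate and mean-square deviation
(MSD) of such networks by constructing approximate eigenvectors for the error
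recursion. In this work, we obtain their expressions from a short entrywise
comparison of nonnegative matrices. Noise that is older than the mixing time
of the network produces the first term of the MSD, and more recent noise
produces the second. The argument applies to any combination matrix on a
connected network, discards no terms, and bounds the relative error uniformly
over the set of informed agents. We also test the closed form of the second
term on two random models with growing degrees. It is asymptotically exact for
a scale-free model and too large by a factor of $4/3$ for the Erdos-Renyi
model.
\end{abstract}

\section{Introduction}
Diffusion strategies allow a group of nodes to estimate a common parameter by
alternating local updates with local averaging \cite{Cattivelli10}. Tu and
Sayed \cite{Tu13} asked what happens when only some of the nodes receive data.
Their main result \cite[Thm.~5]{Tu13}, recalled in
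(\ref{rate})--(\ref{msd}) below, expresses the convergence rate and the
mean-square deviation (MSD) through the degrees and noise variances of these
informed nodes. It shows that informing more nodes speeds up learning but can
make the estimates worse. The derivation passes through a vectorized variance
relation, approximate left and right eigenvectors for all modes of the error
recursion, and the removal of cross terms between the modes. The errors made
in these steps are not estimated.

Later works studied the first of the two terms in the MSD
\cite{Zhao12,Sayed13} and established it rigorously for general cost functions
\cite{Sayed14,Chen15}. The argument in \cite{Sayed14}, for example, uses a
Jordan decomposition of the combination matrix and a low-rank approximation
for the inverse of a matrix of size $N^2M^2$, for $N$ nodes and $M$ unknowns.
The second term is left in the remainder, although it can dominate in large
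networks. When the weights are symmetric and every node is informed, the
effect of topology is computed for a quadratic model in \cite{Vogels22} and
bounded from above for general costs in \cite{Versini26,Takezawa26}.

We shall derive the rate and both terms from a single observation. Along each
eigenvector of the data covariance, the error recursion is governed by a
\emph{nonnegative} matrix. Up to the mixing time of the network, the powers of
this matrix are entrywise close to those of the combination matrix. Its Perron
vector is therefore nearly constant, and this fact determines all later
powers. The proof takes a few lines (Lemma~\ref{key}) and involves no
Kronecker products, Jordan forms, or perturbation expansions. The idea has
antecedents in probability: rare events in rapidly mixing Markov chains occur
at almost exponential times \cite{Aldous82}, and a killed chain can be
controlled through the ratio of the extreme entries of its Perron vector
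\cite{Diaconis14}.

The paper proceeds as follows. Section II recalls the model and the result to
be proved. Section III establishes stability and expresses the MSD as a
series. Section IV defines two random graph models. In Section V, we sum the
series and prove the main result (Theorem~\ref{main}), using no outside result
beyond basic Perron-Frobenius theory \cite{Horn85}. We then apply the analysis
to the two random models, which are not needed for that proof.

\section{Diffusion Adaptation Strategy}
There are $N$ nodes. Node $k$ has a neighborhood $\mathcal{N}_k$, which
contains $k$, and degree $n_k=|\mathcal{N}_k|$. Its data are related to an
unknown $M\times1$ vector $w^\circ$ by
\begin{equation}
 \bs{d}_k(i)=\bs{u}_{k,i}w^\circ+\bs{v}_k(i)
\end{equation}
The row vectors $\bs{u}_{k,i}$ and the scalars $\bs{v}_k(i)$ are zero-mean and
mutually independent, with distributions that do not depend on $i$. The
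regressors have covariance $R_{u,k}=\E\bs{u}_{k,i}^*\bs{u}_{k,i}>0$ and finite
fourth moments, and the noise has variance $\sigma_{v,k}^2>0$. (The last two
conditions are implicit in \cite{Tu13}, where fourth moments enter the
variance relation and the noise variances are inverted.) Starting from
deterministic vectors $w_{k,-1}$, the Adapt-then-Combine (ATC) strategy
computes
\begin{equation}\label{atc}
 \bs{w}_{k,i}=\sum_{l}a_{l,k}\left[\bs{w}_{l,i-1}
 +\mu_l\bs{u}_{l,i}^*\big(\bs{d}_l(i)-\bs{u}_{l,i}\bs{w}_{l,i-1}\big)\right]
\end{equation}
The weight $a_{l,k}$ is positive for $l\in\mathcal{N}_k$ and zero otherwise.
We write $A=[a_{l,k}]$ and $P=A^T$, and require $P\one=\one$, where $\one$ is
the all-ones vector. The step-size $\mu_l$ is positive on a nonempty set $\NI$
of \emph{informed} nodes and zero elsewhere.

The errors $\wt_{k,i}=w^\circ-\bs{w}_{k,i}$ satisfy
\begin{align}
 \wt_{k,i}&=\sum_l a_{l,k}\left[(I-\mu_lR_{u,l})\wt_{l,i-1}
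 -\mu_l\bs{\xi}_{l,i}\right]\label{err}\\
 \bs{\xi}_{l,i}&\triangleq\bs{u}_{l,i}^*\bs{v}_l(i)
 +(\bs{u}_{l,i}^*\bs{u}_{l,i}-R_{u,l})\wt_{l,i-1}\label{xi}
\end{align}
where $\bs{\xi}_{l,i}$ is the usual gradient noise \cite{Sayed14}. Given the
past, the vectors $\bs{\xi}_{1,i},\ldots,\bs{\xi}_{N,i}$ are independent with
zero mean. Hence, the gradient noise is uncorrelated over space and time. Let
$\mathcal{B}$ be the matrix with $(k,l)$th block $a_{l,k}(I-\mu_lR_{u,l})$. As
in \cite{Tu13}, the convergence rate and the network MSD are
\begin{equation}\label{defs}
 r\triangleq[\rho(\mathcal{B})]^2,\qquad
 \MSD\triangleq\lim_{i\to\infty}\frac1N\sum_{k=1}^N\E\|\wt_{k,i}\|^2
\end{equation}
where $\rho(\cdot)$ is the spectral radius. Except in Theorem~\ref{mean}, we
work under the standing assumption of \cite{Tu13}.

\begin{assumption}
The network is connected, $\mu_l=\mu$ for $l\in\NI$, and $R_{u,k}=R_u$ for all
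$k$. The eigenvalues $\lambda_1\ge\cdots\ge\lambda_M$ of $R_u$ satisfy
$\mu\lambda_1<1$.
\end{assumption}

For a symmetric graph with uniform weights, $a_{l,k}=1/n_k$ for
$l\in\mathcal{N}_k$, Theorem 5 of \cite{Tu13} asserts that, for small
step-sizes,
\begin{equation}\label{rate}
 r\approx\left(1-\mu\lambda_M\frac{\sum_{l\in\NI}n_l}{N\eta}\right)^2
\end{equation}
\begin{equation}\label{msd}
 \MSD\approx\underbrace{\frac{M\mu}{2N\eta}\cdot
 \frac{\sum_{l\in\NI}\sigma_{v,l}^2n_l^2}{\sum_{l\in\NI}n_l}}_{\MSD_{k=1}}
 +\underbrace{\frac{\mu^2\Tr(R_u)}{N\eta}\,
 h\!\left(\frac{2}{\sqrt\eta}\right)
 \sum_{l\in\NI}\sigma_{v,l}^2n_l}_{\MSD_{k>1}}
\end{equation}
Here $\eta=\frac1N\sum_kn_k$, which must exceed $4$ for (\ref{msd}) to be
defined, and
\begin{equation}\label{h}
 h(\alpha)\triangleq\frac1{2\alpha}\log\frac{1+\alpha}{1-\alpha}-1
 =\int_0^1\frac{\alpha^2x^2}{1-\alpha^2x^2}\,dx
\end{equation}
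We take ``$\approx$'' to mean that the relative errors in $1-\sqrt r$ and in
the MSD tend to zero.

\section{Network Mean-Square Performance}
\subsection{Mean Stability}
By (\ref{err}), the mean error is multiplied by $\mathcal{B}$ at each step.
The stability result \cite[Thm.~1]{Tu13} follows from the classical
largest-entry argument for diagonally dominant matrices \cite{Taussky49}.

\begin{thm}[Mean stability]\label{mean}
Suppose that $0<\mu_l\rho(R_{u,l})<2$ for all $l\in\NI$, and that for each $k$
there are $l\in\NI$ and $j\ge1$ with $[A^j]_{l,k}>0$. Then
$\rho(\mathcal{B})<1$.
\end{thm}
\begin{proof}
Suppose $\mathcal{B}x=\lambda x$ with $|\lambda|\ge1$, where the blocks of $x$
satisfy $\max_k\|x_k\|=1$. If $\|x_k\|=1$, then
\begin{equation}
 1\le\|\lambda x_k\|\le\sum_la_{l,k}\,\|I-\mu_lR_{u,l}\|\,\|x_l\|\le1
\end{equation}
Equality forces every $l\in\mathcal{N}_k$ to be uninformed and to have
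$\|x_l\|=1$. By induction, every $l$ with $[A^j]_{l,k}>0$ is uninformed, which
is a contradiction.
\end{proof}

\subsection{Convergence Rate}
Let $z_1,\ldots,z_M$ be orthonormal eigenvectors of $R_u$, and let $Q$ be the
diagonal matrix with ones at the informed nodes and zeros elsewhere.
Multiplying (\ref{err}) by $z_m^*$ splits $\mathcal{B}$ into the $M$
nonnegative matrices
\begin{equation}\label{Bm}\boxed{
 B_m\triangleq P(I-\mu\lambda_mQ),\qquad\text{with}\quad
 \sqrt r=\max_m\rho(B_m)}
\end{equation}
The spectral radius of a nonnegative matrix is monotone in its entries. Thus,
enlarging $\NI$ cannot increase $r$, and $(1-\mu\lambda_M)^2\le r<1$. These
are Lemmas 1 and 2 of \cite{Tu13}.

\subsection{Mean-Square Stability and Performance}
With $e_l$ denoting the $l$th coordinate vector, introduce the series
\begin{equation}\label{series}\boxed{
 \MSD_0\triangleq\frac{\mu^2}{N}\sum_{m=1}^M\lambda_m
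 \sum_{l\in\NI}\sigma_{v,l}^2\sum_{j=0}^\infty\|B_m^jPe_l\|^2}
\end{equation}
In \cite{Tu13}, this series is identified with the MSD, which amounts to
dropping the second term of (\ref{xi}). We now bound the resulting error.
Since fourth moments are finite, there is a constant $\kappa$ such that
$\E|z_m^*(\bs{u}_{l,i}^*\bs{u}_{l,i}-R_u)x|^2\le\kappa\lambda_m\|x\|^2$ for
all $x$, $m$, and $l\in\NI$. Let $\sigma_{\min}^2$ and $\sigma_{\max}^2$ be
the extreme noise variances over $\NI$, and set
$\delta\triangleq2\mu M\kappa\,\sigma_{\max}^2/\sigma_{\min}^2$.

\begin{thm}[Mean-square stability]\label{ms}
If $\delta\le1$, the limit in (\ref{defs}) exists and is finite, and
\begin{equation}\label{sandwich}
 \MSD_0\le\MSD\le(1+\delta)\,\MSD_0
\end{equation}
\end{thm}
\begin{proof}
Iterating (\ref{err}) and using that the gradient noise is uncorrelated, we
get
\begin{equation}\label{var}
 \E\|\wt_{k,i}\|^2=\|\E\wt_{k,i}\|^2+\mu^2\sum_{m=1}^M\sum_{l\in\NI}
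 \sum_{j=0}^i[B_m^jP]_{k,l}^2\;\E|z_m^*\bs{\xi}_{l,i-j}|^2
\end{equation}
The first term tends to zero by Theorem~\ref{mean}. With
$q_i\triangleq\max_k\E\|\wt_{k,i}\|^2$, definition (\ref{xi}) gives
\begin{equation}\label{noise}
 \lambda_m\sigma_{v,l}^2\le\E|z_m^*\bs{\xi}_{l,i}|^2
 \le\lambda_m(\sigma_{v,l}^2+\kappa q_{i-1})
\end{equation}
The entries of $B_m^jP$ lie in $[0,1]$, and
$\mu\lambda_mPQ\one=(I-B_m)\one$. Therefore, by telescoping,
\begin{equation}\label{tele}
 \mu\lambda_m\sum_{j\ge0}\sum_{l\in\NI}[B_m^jP]_{k,l}^2
 \le\sum_{j\ge0}\big[B_m^j(I-B_m)\one\big]_k\le1
\end{equation}
Hence $q_i\le o(1)+\mu M(\sigma_{\max}^2+\kappa\max_{j<i}q_j)$, and $q_i$ is
bounded because $\mu M\kappa\le1/2$. The weights in (\ref{var}) are summable,
so we may take upper limits inside the sum. For $q=\limsup q_i$, this gives
$q\le\mu M(\sigma_{\max}^2+\kappa q)$. Thus $q\le2\mu M\sigma_{\max}^2$, and
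$\kappa q\le\delta\sigma_{\min}^2$. Substituting (\ref{noise}) into
(\ref{var}) now yields (\ref{sandwich}) for both the upper and the lower limit
in (\ref{defs}).

These limits coincide. Indeed, by linearity, $\wt_{k,i}$ is the sum of a
noise-free response and the responses to the measurement noise at times $i-j$,
$0\le j\le i$. The former vanishes in mean square, by the bound on $q$ with
$\sigma_{\max}=0$. The latter are uncorrelated, and their mean squares depend
on $j$ but not on $i$.
\end{proof}

\section{Two Network Topology Models}
The eigenvalue estimates quoted in \cite{Tu13} concern random graphs with
given expected degrees \cite{Chung03}, and we use the same family in Section
V-D. Given positive numbers $b_1,\ldots,b_N$ with sum $W$, distinct nodes $k$
and $l$ are linked independently with probability $b_kb_l/W$. We let
$N\to\infty$ and choose $b=b(N)$ with $b/\log N\to\infty$ and $b/N\to0$. The
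notation $x\sim y$ means $x/y\to1$.

\subsection{Erdos-Renyi Model}
Here $b_k=b$ for all $k$, so that $W=bN$ and $\sum_k1/b_k=N/b$.

\subsection{Scale-Free Model}
Here $b_k=b\sqrt{N/(k+b)}$. This is a power law with exponent $3$, the
exponent produced by preferential attachment. Comparing sums with integrals
gives $W\sim2bN$ and $\sum_k1/b_k\sim2N/(3b)$.

In both models, $b_{\min}\triangleq\min_kb_k\sim b$ and $b_k^2\le W$ for large
$N$. Moreover,
\begin{equation}\label{chi}
 \chi\triangleq\lim_{N\to\infty}\frac{W}{N^2}\sum_k\frac1{b_k}=
 \begin{cases}1,&\text{Erdos-Renyi}\\4/3,&\text{scale-free}\end{cases}
\end{equation}

\section{Effect of Topology and Node Distribution}
The matrix $P$ is primitive, because the network is connected and
$a_{k,k}>0$. Hence $P^j\to\one p^T$, where $p$ has positive entries,
$p^TP=p^T$, and $p^T\one=1$. Let $\theta\triangleq\sum_{l\in\NI}p_l$. Choose
an integer $J\ge1$ (a mixing time) and a tolerance $\epsilon\le1/10$ such that
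\begin{equation}\label{eps}
 \max_{k,l}\left|\frac{[P^J]_{k,l}}{p_l}-1\right|\le\epsilon,\qquad
 J\mu\lambda_1\le\epsilon,\qquad\delta\le\epsilon
\end{equation}
For any network and any $\epsilon>0$, this is possible once $\mu$ is small.

For nonnegative scalars or matrices, we write $X\doteq Y$ if
$e^{-c\epsilon}Y\le X\le e^{c\epsilon}Y$ \emph{entrywise}, where $c$ is an
absolute constant. In particular, $c$ does not depend on the network, on
$\NI$, or on any running index. The relation is preserved by sums of any
length, by multiplication with a nonnegative matrix, and by a bounded number
of scalar products and quotients.

\subsection{Powers of $B_m$}
\begin{lem}[Powers before and after mixing]\label{key}
Let $t=\mu\lambda_m$, $B=B_m$, and $\rho=\rho(B)$. Then
\begin{equation}\label{powers}\boxed{
 B^j\doteq P^j\;\;(0\le j\le J),\qquad 1-\rho\doteq t\theta,\qquad
 B^{J+j}\doteq\rho^j\one p^T\;\;(j\ge0)}
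\end{equation}
\end{lem}
\begin{proof}
The first claim holds because $(1-t)P\le B\le P$ and $(1-t)^J\ge1-\epsilon$.
In particular, $B^J\doteq\one p^T$. Take $x\ge0$ with $Bx=\rho x$ and
$p^Tx=1$. Multiplying $Bx=\rho x$ by $p^T$ gives $1-\rho=t\,p^TQx\in[0,t]$.
Hence $\rho^J\doteq1$, and
\begin{equation}
 x\doteq\rho^Jx=B^Jx\doteq\one p^Tx=\one
\end{equation}
It follows that $1-\rho\doteq t\,p^TQ\one=t\theta$, and that
$B^{J+j}\doteq B^j\one p^T\doteq B^jxp^T=\rho^jxp^T\doteq\rho^j\one p^T$.
\end{proof}

\subsection{Convergence Rate and MSD Expressions}
\begin{thm}[Network MSD]\label{gen}
For any combination matrix, under Assumption 1 and (\ref{eps}), we have
$1-\sqrt r\doteq\mu\lambda_M\theta$ and
\begin{equation}\label{two}\boxed{
 \MSD\doteq\frac{M\mu}{2\theta}\sum_{l\in\NI}\sigma_{v,l}^2p_l^2
 +\frac{\mu^2\Tr(R_u)}{N}\sum_{l\in\NI}\sigma_{v,l}^2\,g_l,\qquad
 g_l\triangleq\sum_{j=1}^J\|P^je_l\|^2}
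\end{equation}
\end{thm}
\begin{proof}
The rate follows from (\ref{Bm}) and (\ref{powers}). For the MSD, split the
inner sum of (\ref{series}) at $j=J$. Since $p^TP=p^T$ and $1+\rho\doteq2$,
Lemma~\ref{key} gives
\begin{equation}
 \sum_{j\ge0}\|B_m^jPe_l\|^2\doteq g_l+\frac{Np_l^2}{1-\rho^2}
 \doteq g_l+\frac{Np_l^2}{2\mu\lambda_m\theta}
\end{equation}
Substitute into (\ref{series}) and apply (\ref{sandwich}).
\end{proof}

\begin{rem}\label{absorb}{\rm
Since $J\mu\Tr(R_u)\le M\epsilon$ and $\theta\le1$, changing each $g_l$ by
$O(JNp_l^2)$ changes (\ref{two}) by only $O(\epsilon)$ times its first term.}
\end{rem}

Theorem~\ref{gen} assumes nothing about the eigenvectors of $A$. In
\cite{Tu13}, it is assumed that $P$ has an eigen-decomposition
$P=\sum_k\nu_kr_ks_k^*$, with $\nu_1=1$ and $r_1s_1^*=\one p^T$, in which the
$r_k$ are nearly orthogonal. We quantify this condition as
\begin{equation}\label{orth}
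 e^{-\epsilon}\sum_k|c_k|^2\|r_k\|^2\le\Big\|\sum_kc_kr_k\Big\|^2
 \le e^{\epsilon}\sum_k|c_k|^2\|r_k\|^2\quad\text{for all scalars }c_k
\end{equation}
Under it, (\ref{two}) turns into the spectral expressions of \cite{Tu13};
expression (\ref{spec}) below is Theorem 3 there.

\begin{cor}[Spectral form]\label{cor}
If (\ref{orth}) also holds, then $g_l$ in (\ref{two}) may be replaced by
\begin{equation}\label{ghat}
 \hat g_l\triangleq\sum_{k=2}^N
 \frac{|\nu_k|^2}{1-|\nu_k|^2}\,\|r_k\|^2|s_{k,l}|^2
\end{equation}
where $s_{k,l}$ is the $l$th entry of $s_k$. Moreover,
\begin{equation}\label{spec}
 \MSD\doteq\sum_{k=1}^N\sum_{m=1}^M
 \frac{\mu^2\lambda_m|\nu_k|^2\|r_k\|^2\sum_{l\in\NI}\sigma_{v,l}^2|s_{k,l}|^2}
 {N\left[1-|\nu_k|^2\,|1-\mu\lambda_ms_k^*Qr_k|^2\right]}
\end{equation}
\end{cor}
\begin{proof}
By (\ref{orth}),
$\|P^je_l\|^2\doteq Np_l^2+\sum_{k\ge2}|\nu_k|^{2j}\|r_k\|^2|s_{k,l}|^2$. For
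$k\ge2$, the number $\nu_k^J$ is an eigenvalue of $P^J-\one p^T$, whose
absolute row sums are at most $\epsilon$, so $|\nu_k|^J\le\epsilon$. Summing
over $1\le j\le J$ gives $g_l\doteq JNp_l^2+\hat g_l$, and
Remark~\ref{absorb} proves the first claim.

For (\ref{spec}), it remains to compare denominators. For $k=1$, the bracket
equals $1-(1-\mu\lambda_m\theta)^2\doteq2\mu\lambda_m\theta$. For $k\ge2$,
applying (\ref{orth}) to the expansion of $Qr_k$ gives
$|s_k^*Qr_k|\le e^{\epsilon/2}$. The bracket therefore differs from
$1-|\nu_k|^2$ by at most $3\mu\lambda_m\le3\epsilon/J$. Since
$1-|\nu_k|^2\ge(1-|\nu_k|^{2J})/J\ge1/(2J)$, the bracket is
$\doteq1-|\nu_k|^2$.
\end{proof}

\subsection{Behavior of the ATC Network under Uniform Weights}
Consider a symmetric graph with adjacency matrix $C$ (ones on the diagonal)
and degree matrix $D=\mathrm{diag}\{n_k\}$. Uniform weights give $P=D^{-1}C$
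and $p_l=n_l/(N\eta)$. The matrix $S\triangleq D^{1/2}PD^{-1/2}$ is symmetric.
Let $y_k$ be its orthonormal eigenvectors, with $y_{1,l}=\sqrt{p_l}$, and let
$\beta\triangleq\max_{k\ge2}|\nu_k|$. Then
\begin{equation}
 \left|\frac{[P^J]_{k,l}}{p_l}-1\right|
 =\frac{\big|[S^J-y_1y_1^T]_{k,l}\big|}{\sqrt{p_kp_l}}\le N^2\beta^J
\end{equation}
From now on, $R_u$ and $\kappa$ are fixed, the noise variances stay between
two positive constants, and $\mu\to0$. The graph and the informed set may vary
with $\mu$, provided that the step-size is small in the sense that
\begin{equation}\label{small}
 \epsilon_0\triangleq\frac{\mu\log(N/\mu)}{1-\beta}\to0
\end{equation}
Then (\ref{eps}) holds with $J=\lceil\log(N^2/\mu)/(1-\beta)\rceil$ and
$\epsilon=O(\epsilon_0)$. For a fixed graph, (\ref{small}) is automatic.

To reach the closed form $\MSD_{k>1}$, reference \cite{Tu13} adopts the
modeling approximations $n_k\approx\eta$, $y_{k,l}^2\approx1/N$, and
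$|\nu_k|\approx(2/\sqrt\eta)(1-k/N)$, and replaces a sum over $k$ by the
integral (\ref{h}). We need only their combined effect, namely that, uniformly
in $l$,
\begin{equation}\label{model}
 n_l\sim\eta,\qquad
 \sum_{k=2}^N\frac{\nu_k^2}{1-\nu_k^2}\,y_{k,l}^2
 \sim h\!\left(\frac2{\sqrt\eta}\right)
\end{equation}
and we need it only when the graph varies.

\begin{thm}[Rate and MSD under uniform weights]\label{main}
Consider symmetric graphs with uniform weights, under Assumption 1 and
(\ref{small}). Then (\ref{rate}) holds, in the sense that
\begin{equation}\label{mainrate}
 1-\sqrt r=\big(1+O(\epsilon_0)\big)\,
 \mu\lambda_M\frac{\sum_{l\in\NI}n_l}{N\eta}
\end{equation}
Moreover, for $\eta>4$, expression (\ref{msd}) holds, in the sense that
\begin{equation}\label{mainmsd}\boxed{
 \MSD\sim\MSD_{k=1}+\MSD_{k>1}}
\end{equation}
uniformly over all nonempty informed sets, in each of the following cases:
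\begin{enumerate}
\item[(a)] The graph is arbitrary and fixed. The relative error is then
$O(\mu\log(1/\mu))$.
\item[(b)] The graph varies and satisfies (\ref{model}). The two terms may
then be of any relative size.
\end{enumerate}
\end{thm}
\begin{proof}
Put $p_l=n_l/(N\eta)$ in Theorem~\ref{gen}. This gives (\ref{mainrate}) and
shows that the first term of (\ref{two}) equals $\MSD_{k=1}$.

In case (a), this term has exact order $\mu$. The second term of (\ref{two})
is $O(\mu^2\log(1/\mu))$ because $g_l\le NJ$, and $\MSD_{k>1}=O(\mu^2)$.

In case (b), take $r_k=D^{-1/2}y_k$ and $s_k=D^{1/2}y_k$. Since $n_l\sim\eta$,
we have $\|\sum_kc_kr_k\|^2\sim\eta^{-1}\sum_k|c_k|^2$ uniformly in the $c_k$.
Thus (\ref{eps}) and (\ref{orth}) hold with some $\epsilon\to0$, and
Corollary~\ref{cor} applies. By (\ref{ghat}) and (\ref{model}),
$\hat g_l\sim(n_l/\eta)\,h(2/\sqrt\eta)$, which turns the second term of
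(\ref{two}) into $\MSD_{k>1}$.
\end{proof}

\subsection{Behavior over the Two Random Models}
The derivation of (\ref{rate})--(\ref{msd}) is now complete. For the models of
Section IV we can go further and dispense with (\ref{model}), because $g_l$ is
then determined by its first summand, up to a negligible amount.

\begin{thm}[MSD over random networks]\label{random}
In either model of Section IV, with uniform weights, let $\mu\log N\to0$. With
probability tending to one, and uniformly over all nonempty informed sets,
(\ref{mainrate}) holds and
\begin{equation}\label{rand}
 \MSD\sim\begin{cases}
 \MSD_{k=1}+\MSD_{k>1},&\text{scale-free}\\
 \MSD_{k=1}+\frac34\,\MSD_{k>1},&\text{Erdos-Renyi}\end{cases}
\end{equation}
\end{thm}
\begin{proof}
We use matrix concentration in the manner of \cite{Chung11}. If $X_j$ are
independent zero-mean symmetric $d\times d$ matrices with $\|X_j\|\le L$ and
$\|\sum_j\E X_j^2\|\le L$, then the Bernstein inequality
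\cite[Thm.~1.4]{Tropp12} gives
$\Pr(\|\sum_jX_j\|\ge\tau)\le2d\,e^{-\tau^2/(3L)}$ for $0<\tau\le1$. Let
$\bar D=\mathrm{diag}\{b_k\}$ and consider
\begin{equation}
 \sum_k\frac{C_{k,l}}{b_l},\qquad
 \sum_k\frac{C_{k,l}}{b_l}\cdot\frac{b_{\min}^2}{b_k^2},\qquad
 \bar D^{-1/2}C\bar D^{-1/2}
\end{equation}
After centering, each is a sum over independent links that satisfies these
hypotheses with $L=1/b_{\min}$. (For the third, $\sum_j\E X_j^2$ is diagonal
with entries at most $N/W$.) Up to errors $O(1/b)$ caused by the diagonal of
$C$, their means are, respectively, $1$, the number
$(b_{\min}^2/W)\sum_k1/b_k$, which has a positive limit, and a matrix of rank
one. Take $\tau=3\sqrt{(\log N)/b_{\min}}\to0$ and a union bound over $l$. With
probability tending to one, and uniformly in $l$,
\begin{equation}\label{conc}
 n_l\sim b_l,\qquad
 \|Pe_l\|^2=\sum_{k\in\mathcal{N}_l}\frac1{n_k^2}\sim\chi\frac{n_l}{\eta^2},
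 \qquad\beta\to0
\end{equation}
The second relation uses (\ref{chi}) and $\eta\sim W/N$. The third holds
because $S=D^{-1/2}CD^{-1/2}$ is within $o(1)$ in norm of a rank-one matrix.
In particular, the graph is connected, (\ref{small}) holds, and
$n_{\min}\triangleq\min_kn_k\ge\eta/3$.

For $j\ge2$, we have
$P^je_l=p_l\one+\sqrt{n_l}\,D^{-1/2}(S^{j-1}-y_1y_1^T)Se_l$ and
$\|Se_l\|^2\le1/n_{\min}$. Hence
\begin{equation}
 \|P^je_l\|^2\le2Np_l^2+2\beta^{2j-2}\,n_l/n_{\min}^2
\end{equation}
Together with (\ref{conc}), this gives
$g_l=(\chi+o(1))\,n_l/\eta^2+O(JNp_l^2)$. By (\ref{h}),
$h(2/\sqrt\eta)\sim4/(3\eta)$. Theorem~\ref{gen} and Remark~\ref{absorb} now
yield $\MSD\sim\MSD_{k=1}+\frac{3\chi}{4}\MSD_{k>1}$.
\end{proof}

\begin{rem}{\rm
In the Erdos-Renyi model, $\MSD_{k>1}/\MSD_{k=1}$ has exact order
$\mu|\NI|/\eta$. Expression (\ref{msd}) is therefore accurate within a factor
$4/3+o(1)$, and it is asymptotically exact if, and only if,
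$\mu|\NI|/\eta\to0$. This condition fails, for instance, when $b=N^{1/3}$,
$\mu=N^{-1/3}$, and all nodes are informed. Consequently, the hypothesis on
the topology in Theorem~\ref{main}(b) cannot simply be dropped. For graphs
covered by neither (\ref{model}) nor Theorem~\ref{random}, including growing
graphs of bounded average degree, expression (\ref{two}) remains valid under
(\ref{small}).}
\end{rem}

\section{Concluding Remarks}
We recovered the rate and MSD expressions of \cite{Tu13} by splitting one
series at the mixing time of the network. Old noise has spread evenly over the
nodes and decays at a speed proportional to the total Perron weight of the
informed nodes. Recent noise has had no time to decay, so its effect is set by
the combination weights. An additional informed node thus helps remove old
noise while injecting noise of its own, which accounts for the trade-off found
by Tu and Sayed. The entrywise argument relies on their assumption of a common
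covariance matrix; it does not address the general costs treated in
\cite{Sayed14,Chen15}.

\end{document}
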